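\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Zplus}{\Z^+}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FX}{\mathcal{F}(X)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{noname}[lemma]{}

\begin{document}

\title[A birational Kirchberg--Phillips theorem]{A birational
Kirchberg--Phillips theorem for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given finite graphs $E$ and $F$ whose Leavitt path algebras over a
field are purely infinite simple, it is proved that every isomorphism
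$K_0(L(E))\to K_0(L(F))$ preserving the class of the identity is
induced by an algebra isomorphism $L(E)[a^{-1}]\cong L(F)[b^{-1}]$.
Here a single element is universally inverted on each side, and the
monoid of finitely generated projective modules is unchanged by the
inversion. No condition on determinants is required, so the result
applies to the Leavitt algebra of type $(1,2)$ and its Cuntz splice.
More generally, the Leavitt path algebras of all finite graphs
satisfying Condition (K) are classified, up to localizations of this
kind, by their monoids of projective modules with order-unit. Finally,
any two purely infinite simple Leavitt path algebras of finite graphs
are shown to have a common nonzero universal localization, and when
their invariants agree, each is generated by a copy of the other
together with the inverse of one element of that copy.
\end{abstract}
\maketitle

\section*{Introduction}

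Let $E$ be a finite directed graph with adjacency matrix $A_E$, and let
$k$ be a field. The \emph{Leavitt path algebra} $L(E)$ is obtained from
the path algebra of $E$ by making invertible, at each vertex which is
not a sink, the row formed by the edges leaving that vertex; see
\cite{AA}, \cite{AMP} and \cite{AAS}. This class contains the Leavitt
algebras $V_{1,n}(k)$ and the algebraic Cuntz--Krieger algebras, which
Ara, Gonz\'alez-Barroso, Goodearl and Pardo \cite{AGGP} presented as
fractional skew monoid rings in their study of purely infinite simple
rings. The corresponding simple C*-algebras are classified by the pair
$(K_0,[1])$. This was proved by R\o rdam \cite{Ror}, and is now a
special case of the Kirchberg--Phillips Theorem \cite{Phil}. The
\emph{algebraic Kirchberg--Phillips question}, raised in \cite{AALP},
asks whether the same pair classifies the purely infinite simple
algebras $L(E)$; see \cite{CH} for a survey.

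Abrams, Louly, Pardo and Smith \cite{ALPS} used Franks' theorem on flow
equivalence \cite{Franks} to obtain an isomorphism $L(E)\cong L(F)$
under the additional hypothesis $\det(I-A_E)=\det(I-A_F)$. The group
$K_0$ determines this determinant only up to sign. The basic pair with
opposite signs consists of $L_2=V_{1,2}(k)$ and its Cuntz splice
$L_{2-}$, whose versions over $\Z$ are not $*$-isomorphic \cite{JS}.
Without a hypothesis on the sign, Corti\~nas and Montero \cite{CM}
proved that $(K_0,[1])$ classifies up to polynomial homotopy
equivalence. For graded Morita equivalence, on the other hand, Bilich
and Dor-On \cite{BD} have shown that the right invariant is strong
shift equivalence, which is finer than graded $K$-theory.

In this paper, we show that $K$-theory does classify these algebras up
to isomorphism once one element has been inverted. Write $\V(A)$ for
the monoid of isomorphism classes of finitely generated projective
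$A$-modules, and $A[a^{-1}]$ for the algebra obtained by freely
adjoining an inverse of $a\in A$. Assume that the following data are
given:
\begin{enumerate}
\item Finite graphs $E$ and $F$ satisfying Condition (K), that is, no
vertex is the base of exactly one closed simple path;
\item A monoid isomorphism $\theta\colon \V(L(E))\to\V(L(F))$ such that
$\theta[1]=[1]$.
\end{enumerate}
Then there are $a\in L(E)$ and $b\in L(F)$ such that the maps
$L(E)\to L(E)[a^{-1}]$ and $L(F)\to L(F)[b^{-1}]$ are injective and
induce isomorphisms on $\V$, and there is an algebra isomorphism
$$L(E)[a^{-1}]\cong L(F)[b^{-1}]$$
which induces $\theta$ (Theorem \ref{main}). The field is arbitrary,
and the algebras need not be simple. In the purely infinite simple
case, (2) amounts to an isomorphism of the pairs $(K_0,[1])$ (Corollary
\ref{KP}). In particular, $L_2[a^{-1}]\cong L_{2-}[b^{-1}]\ne0$.

Universal localizations play the role of Zariski open subsets in
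noncommutative geometry, which is why we call this classification
birational. The point is that no new generators are adjoined, apart
from an inverse; a mere common overring could be produced with a
coproduct. The theorem does not assert that $L(E)\cong L(F)$, and the
common localization is not simple (Corollary \ref{epi}).

The construction is given in Section 1. At each vertex we subtract the
identity from one loop, and then invert a \emph{part} of the row of
edges. The remaining edges enter the resulting algebra only through the
isomorphism class of a projective module, so that their number is
forgotten, and the determinant with it. Section 2 carries this out for
the Leavitt algebras and for the pair $L_2$, $L_{2-}$. The projective
modules over the localization are determined in Section 3. In Section
4, two graphs with the same monoid are brought into the position
required by the construction. The moves used there are familiar from
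\cite{Franks} and \cite{ALPS}, but no classification theorem from
symbolic dynamics or operator algebras is needed. The main results are
proved in Sections 5 and 6.

All algebras are unital $k$-algebras, all algebra homomorphisms are
unital, and all Morita equivalences are $k$-linear. Modules are right
modules. In a commutative monoid, $x\le y$ means that $x+z=y$ for some
$z$. We refer to \cite[Chapter 4]{Scho} for universal localization.

\section{The general construction}

We describe all our algebras by universal properties, in the manner of
Bergman \cite{Berg}. The isomorphisms between them then become changes
of variables.

\begin{noname}\label{notation}
Let $X$ be a finite set and $\FX$ the free commutative monoid on $X$.
For $\mu,\nu\in\FX$, we write $\mu\subseteq\nu$ if $\nu-\mu\in\FX$. An
\emph{$X$-algebra} is an algebra $A$ with a family of orthogonal
idempotents, indexed by and named after the elements of $X$, whose sum
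is $1$. Homomorphisms of $X$-algebras preserve these idempotents. For
$\mu=v_1+\dots+v_n\in\FX$, set
$$P_\mu=v_1A\oplus\dots\oplus v_nA.$$
We use the same symbol over every $X$-algebra. A map $P_\mu\to P_\nu$
is a matrix over $A$, so it can be transported along any homomorphism
of $X$-algebras.

A finite graph with vertex set $X$ will be identified with the map
$\alpha\colon X\to\FX$ which sends $v$ to the sum of the ranges of the
edges leaving $v$. Thus $v$ is a sink when $\alpha(v)=0$, and $v$ has a
loop when $v\subseteq\alpha(v)$. The Leavitt path algebra $L(\alpha)$
is the universal $X$-algebra equipped with an isomorphism
$$\phi_v\colon P_{\alpha(v)}\longrightarrow P_v$$
for each non-sink $v$. The entries of $\phi_v$ are the edges $e$
leaving $v$, and those of $\phi_v^{-1}$ are the elements $e^*$. Let
$M(\alpha)$ be the quotient of $\FX$ by the relations $v=\alpha(v)$,
for the non-sinks $v$. By \cite[Theorem 3.5]{AMP}, the rule
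$\mu\mapsto[P_\mu]$ gives an isomorphism
$M(\alpha)\cong\V(L(\alpha))$.
\end{noname}

\begin{noname}\label{data}
Fix a graph $\gamma$ on $X$ in which every non-sink has a loop, and let
$Y\subseteq X$ be the set of non-sinks. We say that a map
$\delta\colon X\to\FX$ is \emph{absorbed by $\gamma$} if $\delta$
vanishes outside $Y$ and, for all $v\in Y$,
$$v\subseteq\delta(v)\qquad\text{and}\qquad
v+\delta(v)=v\ \text{ in }M(\gamma).$$
\end{noname}

\begin{definition}\label{newring}
If $\delta$ is absorbed by $\gamma$, let $R(\gamma,\delta)$ be the
universal $X$-algebra equipped with maps
$$t_v\colon P_v\to P_v,\qquad \psi_v\colon P_{\gamma(v)-v}\to P_v,
\qquad z_v\colon P_{\delta(v)}\to P_v\qquad(v\in Y)$$
such that the following maps are isomorphisms:
\begin{enumerate}
\item $(t_v,\psi_v)\colon P_v\oplus P_{\gamma(v)-v}\to P_v$;
\item $(1+t_v,\psi_v,z_v)\colon P_v\oplus P_{\gamma(v)-v}\oplus
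P_{\delta(v)}\to P_v$.
\end{enumerate}
This algebra is finitely presented, its generators being the vertices,
the entries of the given maps and the entries of the inverses of (1)
and (2).
\end{definition}

The isomorphisms (1) define a homomorphism
$L(\gamma)\to R(\gamma,\delta)$, and the isomorphisms (2) define a
homomorphism $L(\gamma+\delta)\to R(\gamma,\delta)$.

\begin{lemma}\label{isloc}
The map $L(\gamma+\delta)\to R(\gamma,\delta)$ is the universal
localization at a family of maps $\sigma_v\colon P_{\gamma(v)}\to P_v$,
for $v\in Y$.
\end{lemma}

\begin{proof}
Over $L(\gamma+\delta)$, write $\phi_v=(x_v,\psi_v,z_v)$ according to
the decomposition of its domain as
$P_v\oplus P_{\gamma(v)-v}\oplus P_{\delta(v)}$, and set
$\sigma_v=(x_v-1,\psi_v)$. After the substitution $t_v=x_v-1$, the
universal property of the localization at the $\sigma_v$ is that of
Definition \ref{newring}.
\end{proof}

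\begin{proposition}\label{indep}
If $\delta$ and $\delta'$ are both absorbed by $\gamma$, then
$R(\gamma,\delta)\cong R(\gamma,\delta')$ as $X$-algebras.
\end{proposition}

\begin{proof}
Let $v\in Y$. Since $v\subseteq\delta(v)$ and $v+\delta'(v)=v$ in
$M(\gamma)$, we have $\delta(v)+\delta'(v)=\delta(v)$ in $M(\gamma)$.
By symmetry, $\delta(v)=\delta'(v)$ in $M(\gamma)$. Hence, we may
choose an isomorphism $\omega_v\colon P_{\delta'(v)}\to P_{\delta(v)}$
over $L(\gamma)$.

Let $A$ be an $X$-algebra. A homomorphism $R(\gamma,\delta)\to A$
consists of a homomorphism $f\colon L(\gamma)\to A$, which specifies
the $t_v$ and $\psi_v$, and of maps $z_v\colon P_{\delta(v)}\to P_v$
over $A$ such that each $(1+t_v,\psi_v,z_v)$ is invertible. Now
$$(1+t_v,\ \psi_v,\ z_vf(\omega_v))=
(1+t_v,\ \psi_v,\ z_v)\,(1\oplus1\oplus f(\omega_v)).$$
Thus $(f,(z_v))\mapsto(f,(z_vf(\omega_v)))$ is a bijection from the set
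of homomorphisms $R(\gamma,\delta)\to A$ onto the set of homomorphisms
$R(\gamma,\delta')\to A$. It is natural in $A$, and therefore the two
$X$-algebras are isomorphic.
\end{proof}

\section{The case of one or two vertices; Examples}

The algebras in these examples are nonzero by Theorem \ref{monoid}
below.

\begin{example}\label{leavitt}
\emph{The Leavitt algebras.} Let $X=\{v\}$ and $\gamma(v)=2v$. Every
nonzero $\delta$ is absorbed by $\gamma$. For $n\ge3$, let $R_n$ be the
algebra obtained from $V_{1,n}(k)$, whose defining invertible row is
$(y_1,\dots,y_n)$, by inverting the row $(y_1-1,\,y_2)$ as well. By
Lemma \ref{isloc} and Proposition \ref{indep}, the algebra $R_n$ does
not depend on $n$. For instance, the isomorphism $R_4\to R_3$ sends the
defining row of $V_{1,4}(k)$ to
$$\bigl(y_1,\ y_2,\ y_3(y_1-1),\ y_3y_2\bigr).$$
\end{example}

\begin{example}\label{splice}
\emph{The Cuntz splice.} Let $X=\{v,w\}$, and let $\gamma$, $\alpha$,
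$\beta$ be the graphs with adjacency matrices
$$A_\gamma=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
A_\alpha=\begin{pmatrix}3&3\\1&2\end{pmatrix},\qquad
A_\beta=\begin{pmatrix}3&1\\1&2\end{pmatrix}.$$
Then $\det(I-A_\alpha)=-1$ and $\det(I-A_\beta)=1$. Both $L(\alpha)$
and $L(\beta)$ are purely infinite simple with trivial $K_0$, so
$L(\alpha)\cong L_2$ and $L(\beta)\cong L_{2-}$ by \cite{ALPS}. In
$M(\gamma)$ we have $v=2v+w=v+w=w$, so this monoid has just one nonzero
element. Consequently, $\alpha-\gamma$ and $\beta-\gamma$ are absorbed
by $\gamma$, and
$$R(\gamma,\alpha-\gamma)\cong R(\gamma,\beta-\gamma)$$
is a universal localization of $L_2$ and also of $L_{2-}$.
\end{example}

\section{Projective modules}

We keep the data of (\ref{data}), with $\delta$ absorbed by $\gamma$,
and set $R=R(\gamma,\delta)$. In general, a universal localization can
be zero, can identify nonisomorphic projective modules, and can create
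new ones. We show that $\V(R)$ is exactly $M(\gamma)$. The first step
is to solve conditions (1) and (2) of Definition \ref{newring} by means
of companion matrices.

\begin{proposition}\label{point}
Let $A$ be an $X$-algebra over which $P_{\gamma(v)}\cong P_v$ for all
$v\in Y$. Then there is a homomorphism of $X$-algebras $R\to A$.
\end{proposition}

\begin{proof}
Elements of $\FX$ which are equal in $M(\gamma)$ give isomorphic
$A$-modules. Fix $v\in Y$, and set
$$W=P_v,\qquad B=P_{\gamma(v)-v},\qquad D=P_{\delta(v)},\qquad
C=P_{\delta(v)-v}.$$
Since $v=v+2\delta(v)$ in $M(\gamma)$, the module $U=W^3\oplus C^2$ is
isomorphic to $P_v$. So it suffices to find $t\colon U\to U$,
$\psi\colon B\to U$ and $z\colon D\to U$ such that $(t,\psi)$ and
$(1+t,\psi,z)$ are isomorphisms.

Choose isomorphisms $(s_0,\psi_0)\colon W\oplus B\to W$ and
$(s,z')\colon W\oplus D\to W$, and put $s_1=s_0s$ and $z_0=s_0z'$. Then
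$(s_1,\psi_0,z_0)\colon W\oplus B\oplus D\to W$ is an isomorphism. Set
$c=s_0-s_1-1$ and $p(\lambda)=\lambda^3+c\lambda+s_0\in\End(W)$ for
$\lambda\in k$, so that $p(0)=s_0$ and $p(-1)=s_1$. Consider
$$t'=\begin{pmatrix}0&0&-s_0\\1&0&-c\\0&1&0\end{pmatrix}\in\End(W^3),
\qquad t''=\begin{pmatrix}0&1\\1&1\end{pmatrix}\in\End(C^2).$$
Let $\iota\colon W\to W^3$ be the first inclusion, and let
$\rho=(1,\lambda,\lambda^2)\colon W^3\to W$. Then $\rho\iota=1$ and
$\rho(t'-\lambda)=(0,0,-p(\lambda))$, and the first two columns of
$t'-\lambda$ map $W^2$ isomorphically onto $\ker\rho$. Hence, for any
map $h$ with codomain $W$, the map $(t'-\lambda,\iota h)$ is an
isomorphism if and only if $(p(\lambda),h)$ is. Taking $\lambda=0$ and
$\lambda=-1$, we find that $(t',\iota\psi_0)$ and
$(1+t',\iota\psi_0,\iota z_0)$ are isomorphisms. Finally, $t''$ and
$1+t''$ are integer matrices of determinants $-1$ and $1$. Therefore
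$t=t'\oplus t''$, $\psi=\iota\psi_0$ and $z=\iota z_0$ have the
required properties.
\end{proof}

The next lemma belongs to the theory of perpendicular categories and of
localizations of hereditary rings; compare \cite{GL} and \cite{Scho2}.
We include a proof of the form which is needed here.

\begin{lemma}\label{induced}
Let $\Lambda$ be a finite-dimensional hereditary algebra, and let $\X$
be a finite set of finite-dimensional $\Lambda$-modules such that, for
all $N,N'\in\X$:

{\rm (a)} $\Hom(N,\Lambda)=0$;

{\rm (b)} $\End(N)=k$, and $\Hom(N,N')=0$ if $N\ne N'$;

{\rm (c)} every proper submodule of $N$ is projective.

\noindent For each $N\in\X$, choose a monomorphism between finitely
generated projective modules with cokernel $N$, and let $S$ be the
universal localization of $\Lambda$ at these maps. Then every finitely
generated projective $S$-module is induced from a finitely generated
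projective $\Lambda$-module.
\end{lemma}

\begin{proof}
Restriction of scalars identifies the category of $S$-modules with the
full subcategory $\X^\perp$ of those $\Lambda$-modules $Z$ such that
$\Hom(N,Z)=0=\Ext^1(N,Z)$ for all $N\in\X$. Moreover,
$N\otimes_\Lambda S=0=\Tor_1^\Lambda(N,S)$ for $N\in\X$.

We first describe $S$ as a $\Lambda$-module. Starting with
$\Lambda_0=\Lambda$, form the universal extensions
$$0\longrightarrow\Lambda_n\longrightarrow\Lambda_{n+1}\longrightarrow
\bigoplus_{N\in\X}\Ext^1(N,\Lambda_n)\otimes_kN\longrightarrow0.$$
By (b), the connecting map obtained on applying $\Hom(N,-)$ is
bijective, for each $N\in\X$. It follows, by (a) and induction, that
$\Hom(N,\Lambda_n)=0$ for all $n$, and that the maps
$\Ext^1(N,\Lambda_n)\to\Ext^1(N,\Lambda_{n+1})$ are zero. Thus
$\Lambda_\infty=\bigcup_n\Lambda_n$ lies in $\X^\perp$. For
$Z\in\X^\perp$, all the restriction maps
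$\Hom(\Lambda_{n+1},Z)\to\Hom(\Lambda_n,Z)$ are bijective, whence
$\Hom(\Lambda_\infty,Z)\cong Z\cong\Hom(S,Z)$ naturally in $Z$.
Therefore $S\cong\Lambda_\infty$.

Now let $U$ be a direct summand of $S^m$. By Cramer's rule, every
finitely presented $S$-module is induced from a finitely presented
$\Lambda$-module \cite[Chapter 4]{Scho}, so we may write
$U=H_0\otimes_\Lambda S$ with $H_0$ finite-dimensional. Let $H$ be the
image of $H_0$ in $U$. The composite
$H_0\otimes S\to H\otimes S\to U$ is the identity and its first map is
surjective, so $H\otimes S\cong U$. Since $H$ embeds in $\Lambda_n^m$
for some $n$, it has a finite filtration in which each factor is a
submodule of $\Lambda^m$ or of a member of $\X$. By (c), each factor is
projective or is isomorphic to a member of $\X$. The functor
$\Tor_1^\Lambda(-,S)$ vanishes on all these factors. Hence,
$H\otimes S$ has a finite filtration whose nonzero factors are induced
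projective modules, and it is their direct sum.
\end{proof}

\begin{theorem}\label{monoid}
The rule $\mu\mapsto[P_\mu]$ gives an isomorphism
$M(\gamma)\cong\V(R(\gamma,\delta))$.
\end{theorem}

\begin{proof}
The map is well defined because of the isomorphisms (1) in Definition
\ref{newring}. Proposition \ref{point} provides a homomorphism of
$X$-algebras $R\to L(\gamma)$, and the composite
$M(\gamma)\to\V(R)\to\V(L(\gamma))$ is the isomorphism of
(\ref{notation}). This proves injectivity.

For surjectivity, set $\alpha=\gamma+\delta$. Let $\Lambda$ be the path
algebra of the graph having two vertices $v,v'$ and an edge
$\epsilon_v$ from $v$ to $v'$ for each $v\in X$, and an edge
$\tilde e$ from $v$ to $w'$ for each edge $e$ of $\alpha$ from $v$ to
$w$. This algebra is finite-dimensional and hereditary. For $v\in X$,
the radical $J_v$ of $v\Lambda$ is spanned by the edges leaving $v$,
and it is a semisimple projective module. Suppose that
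$K\subseteq J_v$ and $K'\subseteq J_w$ are nonzero submodules. Since
$\Lambda v=kv$, we have $\Hom(v\Lambda/K,\Lambda)=0$, while
$\Hom(v\Lambda/K,w\Lambda/K')$ is $k$ if $v=w$ and $K\subseteq K'$, and
is zero otherwise. The proper submodules of $v\Lambda/K$ lie in
$J_v/K$, so they are projective.

For $v\in Y$, write the row of edges of $\alpha$ leaving $v$ as
$(x_v,\psi_v,z_v)$, as in Lemma \ref{isloc}, so that $x_v$ is a loop.
Consider the following submodules of $J_v$:
\begin{enumerate}
\item[(i)] $k\epsilon_v$, for $v\in X$;
\item[(ii)] the span of all the edges $\tilde e$ leaving $v$, for
$v\in Y$;
\item[(iii)] the span of $\tilde x_v-\epsilon_v$ and of the $\tilde e$
with $e$ an entry of $\psi_v$, for $v\in Y$.
\end{enumerate}
For fixed $v$, none of them contains another. Hence, the corresponding
quotients of the $v\Lambda$ satisfy the hypotheses of Lemma
\ref{induced}. Let $S$ be the universal localization of $\Lambda$ at
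the inclusions of all these submodules in the $v\Lambda$.

Inverting the inclusions (i) yields the $2\times2$ matrix algebra over
the path algebra of $\alpha$, where $v$, $v'$, $\epsilon_v$ and
$\tilde e$ become $vE_{11}$, $vE_{22}$, $vE_{12}$ and $eE_{12}$. The
inclusions (ii) and (iii) then correspond to the maps $\phi_v$ and
$\sigma_v$. Thus $S\cong M_2(R)$, by Lemma \ref{isloc}, and the modules
induced from $v\Lambda$ and $v'\Lambda$ both correspond to $P_v$. Lemma
\ref{induced} now shows that every finitely generated projective
$R$-module is isomorphic to some $P_\mu$.
\end{proof}

\section{Change of graph}

The aim of this section is to show that any two graphs with Condition
(K) and the same monoid can be replaced by graphs of the form
$\gamma+\delta$ and $\gamma+\delta'$.

\begin{noname}\label{moves}
We use two operations on a graph $\alpha$, and their inverses.

(S) Given distinct non-sinks $v$ and $w$ with $w\subseteq\alpha(v)$,
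replace one occurrence of $w$ in $\alpha(v)$ by $\alpha(w)$. The
substitution $\phi_v\mapsto\phi_v(1\oplus\phi_w)$ shows that the
$X$-algebra $L(\alpha)$ is unchanged up to isomorphism.

(V) Given a nonzero $\mu\in\FX$, adjoin a new vertex $w$ with
$\alpha(w)=\mu$. The new algebra is
$\End_{L(\alpha)}(L(\alpha)\oplus P_\mu)$, with $w$ the projection on
the second summand. It is Morita equivalent to $L(\alpha)$.

A \emph{model} of an algebra $A$ is a finite graph $\alpha$ together
with a Morita equivalence between $L(\alpha)$ and $A$. It identifies
$M(\alpha)$ with $\V(A)$, and we call the image of a vertex in $\V(A)$
its \emph{label}. Both operations and their inverses take models to
models, without changing the labels of the vertices which are kept. The
new vertex in (V) has label $\mu$.
\end{noname}

Write $w\preceq v$ if there is a path, possibly of length zero, from
$v$ to $w$, and call $v$ and $w$ \emph{equivalent} if
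$w\preceq v\preceq w$.

\begin{lemma}\label{order}
Let $\alpha$ be a graph on $X$ in which every non-sink has a loop. Let
$v\in X$ and $\mu\in\FX$.

{\rm (a)} We have $v\le n\mu$ in $M(\alpha)$ for some $n$ if and only
if $v\preceq w$ for some vertex $w\subseteq\mu$. In particular, in a
model of this kind, the labels determine the relation $\preceq$.

{\rm (b)} If $v$ is a sink and $n\ge1$, then no other element of $\FX$
is equal to $nv$ in $M(\alpha)$.

{\rm (c)} If $2v\le v$ in $M(\alpha)$ and no other vertex is equivalent
to $v$, then $2v\subseteq\alpha(v)$.
\end{lemma}

\begin{proof}
(a) If $v\preceq w$, then clearly $v\le w$. For the converse, send a
vertex $w$ to $\infty$ if $v\preceq w$, and to $0$ otherwise. Because
of the loops, this defines a homomorphism $M(\alpha)\to\{0,\infty\}$.
If $v\le n\mu$, it takes the value $\infty$ at $\mu$.

(b) Both sides of each defining relation contain a non-sink.

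(c) By (b), $v$ is not a sink. If $v$ occurred only once in
$\alpha(v)$, then changing the value at $v$ of the map in (a) to $1$
would give a homomorphism $M(\alpha)\to\Zplus\cup\{\infty\}$. This
contradicts $2v\le v$.
\end{proof}

\begin{definition}
A model is \emph{reduced} if every non-sink $v$ has a loop and
satisfies $2v\le v$ in the monoid. It is \emph{thick} if, in addition,
every non-sink is equivalent to some other vertex.
\end{definition}

\begin{lemma}\label{insert}
Let $\alpha$ be a reduced model of $A$, let $v$ be a non-sink, and let
$\mu\in\FX$ satisfy $v\subseteq\mu$ and $v+\mu\subseteq\alpha(v)$. Then
$A$ has a reduced model whose labelled vertices are those of $\alpha$
together with one new non-sink, which has label $\mu$ and is equivalent
to $v$.
\end{lemma}

\begin{proof}
Adjoin $w$ with $\alpha(w)=\mu$, by (V). Using the inverse of (S),
replace $\mu$ by $w$ in $\alpha(v)$, so that now
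$v+w\subseteq\alpha(v)$. Then use (S) to replace one $v$ in $\alpha(w)$
by $\alpha(v)$, so that $v+w\subseteq\alpha(w)$. Finally,
$2\mu\le2v\le v\le\mu$ in the monoid.
\end{proof}

\begin{lemma}\label{thick}
If $E$ is a finite graph satisfying Condition {\rm (K)}, then $L(E)$
has a thick model.
\end{lemma}

\begin{proof}
Start with $E$. If a non-sink $w$ has no loop, use (S) to remove all
its occurrences from the other $\alpha(v)$, and then delete it by the
inverse of (V). After finitely many such steps, every non-sink $v$ has
a loop. The new edges correspond to paths of positive length in $E$, so
$v$ lies on a closed path in $E$. By Condition (K), there are distinct
closed simple paths $c_1,c_2$ in $E$ based at $v$. The idempotents
$c_1c_1^*$ and $c_2c_2^*$ are orthogonal, lie below $v$ and have the
same class as $v$, whence $2v\le v$. So this model is reduced.

To each non-sink $v$ which is equivalent to no other vertex, apply
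Lemma \ref{insert} with $\mu=v$; this is allowed by Lemma
\ref{order}(c). Equivalences among the old vertices persist, by Lemma
\ref{order}(a), and so the result is thick.
\end{proof}

\begin{lemma}\label{enlarge}
Let $\alpha$ be a thick model of $A$, with vertex set $X$.

{\rm (a)} For each $n$, there is a thick model $\alpha'$ of $A$, with
the same labelled vertices and the same sinks, such that
$nw\subseteq\alpha'(v)$ whenever $v$ is a non-sink and $w\preceq v$.

{\rm (b)} Suppose that $\mu\in\FX$ contains a non-sink $v$ such that
$w\preceq v$ for all vertices $w\subseteq\mu$. Then $A$ has a thick
model whose labelled vertices are those of $\alpha$ together with one
new non-sink with label $\mu$.
\end{lemma}

\begin{proof}
(a) Since $w$ has a loop, the operation (S) for a pair $(v,w)$ adds the
element $\alpha(w)-w$ of $\FX$ to $\alpha(v)$. It removes no edges and
preserves $\preceq$. Let $v,w_1,\dots,w_r$ be distinct vertices which
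follow each other along a path. Applying (S) to
$(v,w_1),\dots,(v,w_{r-1})$ in turn, we obtain
$w_r\subseteq\alpha(v)$. So we may assume that $w\subseteq\alpha(v)$
whenever $v$ is a non-sink and $w\preceq v$.

For each non-sink $v$, choose an equivalent vertex $\bar v\ne v$.
Applying (S) once to each pair $(v,\bar v)$, we obtain
$2v\subseteq\alpha(v)$ for all non-sinks $v$. From then on,
$\alpha(\bar v)-\bar v$ contains every $w\preceq v$, and $n$ further
applications to each pair give the result.

(b) By (a), we may assume that $v+\mu\subseteq\alpha(v)$. Now apply
Lemma \ref{insert}.
\end{proof}

\begin{proposition}\label{position}
Let $E$ and $F$ be finite graphs satisfying Condition {\rm (K)}, and
identify $\V(L(E))$ with $\V(L(F))$ by means of a given isomorphism.
Then there are a graph $\gamma$ and maps $\delta,\delta'$ absorbed by
$\gamma$ such that $\gamma$ and $\gamma+\delta$ are thick models of
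$L(E)$, while $\gamma+\delta'$ is a thick model of $L(F)$, all three
having the same labels.
\end{proposition}

\begin{proof}
Let $M$ be the common monoid, and choose thick models $\alpha$ of
$L(E)$ and $\beta$ of $L(F)$. Call a nonzero element of $M$ an
\emph{atom} if it is not a sum of two nonzero elements. In either
model, distinct sinks have distinct labels, and these are atoms, by
Lemma \ref{order}(b). Conversely, an atom must be the label of a
vertex, and that vertex is a sink because the non-sinks satisfy
$2v\le v$. So we may identify the sinks of $\alpha$ with those of
$\beta$, according to their labels.

Let $y$ be the label of a non-sink of $\beta$, and write it as a sum
$\mu$ of vertices of $\alpha$. Express each vertex of $\mu$ as a sum of
vertices of $\beta$. By Lemma \ref{order}(a), applied in $\beta$, we
have $y\le nv$ for some vertex $v\subseteq\mu$ and some $n$. The same
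lemma, applied in $\alpha$, then gives $w\preceq v$ for all vertices
$w\subseteq\mu$. If $v$ were a sink, $\mu$ would be a multiple of $v$,
and $2y\le y$ would contradict Lemma \ref{order}(b). Thus Lemma
\ref{enlarge}(b) allows us to add to $\alpha$ a non-sink with label
$y$.

In this way, add to $\alpha$ a copy of each original non-sink of
$\beta$, and to $\beta$ a copy of each original non-sink of $\alpha$.
The two models now have the same labelled vertices and the same sinks,
hence the same relation $\preceq$. Let $\gamma$ be the first of them.
By Lemma \ref{enlarge}(a), there are thick models $\gamma+\delta$ of
$L(E)$ and $\gamma+\delta'$ of $L(F)$, with these labels and sinks,
such that $v\subseteq\delta(v)$ and $v\subseteq\delta'(v)$ for all
non-sinks $v$. In $M=M(\gamma)$ we have
$$v=\gamma(v)+\delta(v)=v+\delta(v),$$
and likewise for $\delta'$. Therefore $\delta$ and $\delta'$ are
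absorbed by $\gamma$.
\end{proof}

\section{Classification}

We shall use the Morita invariance of universal localization in the
following form. Let $A\to R$ be the universal localization at a set
$\Sigma$ of maps, and let $P$ be a finitely generated projective
generator over $A$. Then $\End_A(P)\to\End_R(P\otimes_AR)$ is the
universal localization at the maps $\Hom_A(P,\sigma)$, for
$\sigma\in\Sigma$. (Both are ring epimorphisms, and they determine the
same full subcategory of $\End_A(P)$-modules.)

\begin{theorem}\label{main}
Let $E$ and $F$ be finite graphs satisfying Condition {\rm (K)}, and
let $\theta\colon\V(L(E))\to\V(L(F))$ be a monoid isomorphism with
$\theta[1]=[1]$. Then there exist $a\in L(E)$ and $b\in L(F)$ such that

{\rm (a)} the maps $L(E)\to L(E)[a^{-1}]$ and $L(F)\to L(F)[b^{-1}]$
are injective and induce isomorphisms on $\V$;

{\rm (b)} there is an algebra isomorphism
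$L(E)[a^{-1}]\cong L(F)[b^{-1}]$ which induces $\theta$.
\end{theorem}

\begin{proof}
Choose $\gamma$, $\delta$, $\delta'$ as in Proposition \ref{position},
with vertex set $X$ and set of non-sinks $Y$, and let $M$ be the common
monoid. Use Proposition \ref{indep} to identify $R(\gamma,\delta)$ and
$R(\gamma,\delta')$ with one $X$-algebra $R$. We obtain homomorphisms
of $X$-algebras
$$L(\gamma+\delta)\longrightarrow R\longleftarrow L(\gamma+\delta').$$
They are universal localizations, by Lemma \ref{isloc}, and by Theorem
\ref{monoid} each induces the identity of $M$ on $\V$.

Let $\mu\in\FX$ represent $[1]\in M$. Then $P_\mu$ is a generator over
all three algebras, and its endomorphism rings over the outer two are
$L(E)$ and $L(F)$. Set $T=\End_R(P_\mu)$. The resulting maps
$$L(E)\longrightarrow T\longleftarrow L(F)$$
are universal localizations. They induce isomorphisms on $\V$, and the
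isomorphism $\V(L(E))\to\V(L(F))$ so obtained is $\theta$. In
particular, no vertex of $E$ or $F$ is sent to zero. Since every cycle
in these graphs has an exit, both maps are injective by the
Cuntz--Krieger Uniqueness Theorem \cite[Theorem 2.2.16]{AAS}.

It remains to see that $T$ is obtained from $L(E)$ by inverting one
element; the argument for $L(F)$ is the same. Since $\mu$ is an
order-unit of $M$, Lemma \ref{order}(a) gives, for each $v\in Y$, a
vertex $w\subseteq\mu$ with $v\preceq w$. This $w$ is a non-sink, so
$2w\le w$. Grouping together the $v$ which are assigned the same $w$,
we see that $\sum_{v\in Y}v\le\mu$ in $M$. Hence, over
$L(\gamma+\delta)$, we can write $P_\mu=P\oplus P'$ where
$$P\cong\bigoplus_{v\in Y}P_v\cong\bigoplus_{v\in Y}P_{\gamma(v)}.$$
These isomorphisms turn $\bigoplus_{v\in Y}\sigma_v$ into an
endomorphism $\sigma$ of $P$. Set
$a=\sigma\oplus1_{P'}\in\End(P_\mu)=L(E)$. Inverting $a$ is the same as
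inverting all the $\sigma_v$, and therefore $T=L(E)[a^{-1}]$.
\end{proof}

Conversely, any algebra isomorphism between localizations satisfying
(a) gives an isomorphism of the monoids which preserves $[1]$. Thus
$(\V,[1])$ is a complete invariant for the relation in Theorem
\ref{main}.

\begin{corollary}\label{cstar}
Let $E$ and $F$ be finite graphs satisfying Condition {\rm (K)}. If the
graph C*-algebras $C^*(E)$ and $C^*(F)$ are isomorphic, then over every
field there are elements $a,b$ as in Theorem {\rm \ref{main}(a)} such
that $L(E)[a^{-1}]\cong L(F)[b^{-1}]$.
\end{corollary}

\begin{proof}
By \cite[Theorems 3.5 and 7.1]{AMP}, there is an isomorphism
$\V(L(E))\cong\V(C^*(E))$ preserving $[1]$, and similarly for $F$.
\end{proof}

\section{Purely infinite simple algebras}

In this section, all graphs are finite and have purely infinite simple
Leavitt path algebras. Such graphs satisfy Condition (K) \cite{AAS}.
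For a purely infinite simple ring $A$, the nonzero elements of $\V(A)$
form a group, which is identified with $K_0(A)$
\cite[Corollary 2.2]{AGP}. So Theorem \ref{main} takes the following
form.

\begin{corollary}\label{KP}
The following conditions are equivalent:

{\rm (a)} $(K_0(L(E)),[1])\cong(K_0(L(F)),[1])$.

{\rm (b)} There are $a\in L(E)$ and $b\in L(F)$ such that
$L(E)[a^{-1}]\cong L(F)[b^{-1}]$ and both localization maps are
injective and induce isomorphisms on $K_0$.

\noindent Moreover, every isomorphism as in {\rm (a)} is induced by an
isomorphism as in {\rm (b)}. \qed
\end{corollary}

If $K_0$ is allowed to shrink, the same construction realizes common
quotients of the two groups.

\begin{theorem}\label{quotient}
Let $H$ be a third graph, and let
$$K_0(L(E))\longrightarrow K_0(L(H))\longleftarrow K_0(L(F))$$
be surjective homomorphisms preserving $[1]$. Then they are induced by
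injective universal localizations $L(E)\to T\leftarrow L(F)$, each at
finitely many maps, where $\V(T)\cong\V(L(H))$. In particular, any two
purely infinite simple Leavitt path algebras of finite graphs have a
common nonzero universal localization.
\end{theorem}

\begin{proof}
Choose thick models of the three algebras. Since the nonzero elements
of each monoid form a group, Lemma \ref{order} shows that these models
have no sinks and that all their vertices are equivalent. So Lemma
\ref{enlarge}(b) allows us to add vertices with arbitrary nonzero
labels. Let $X$ be the disjoint union of the three vertex sets; each
element of $X$ has an image in $K_0(L(H))$. Add to each model the
missing elements of $X$, with labels lifting these images. Let $\gamma$
be the resulting model of $L(H)$.

By Lemma \ref{enlarge}(a), the models of $L(E)$ and $L(F)$ may be taken
to be $\gamma+\delta$ and $\gamma+\delta'$, where
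$v\subseteq\delta(v)$ and $v\subseteq\delta'(v)$ for all $v$. Their
defining relations hold in $M(\gamma)$, so $\delta$ and $\delta'$ are
absorbed by $\gamma$. Let $\mu,\mu'\in\FX$ represent the identity
classes of $L(E)$ and $L(F)$. They are equal in $M(\gamma)$, whence
$P_\mu\cong P_{\mu'}$ over
$R=R(\gamma,\delta)\cong R(\gamma,\delta')$. By Lemma \ref{isloc} and
Theorem \ref{monoid}, the algebra $T=\End_R(P_\mu)$ has the required
properties; the two maps are injective because their domains are simple
and $T\ne0$. For the last assertion, take $L(H)=L_2$.
\end{proof}

We finish with a consequence for the algebras $L(E)$ themselves. It
also shows how far their localizations are from being simple.

\begin{corollary}\label{epi}
Let $a\in L(E)$ be an element constructed in the proof of Theorem
{\rm \ref{main}}, and let $f\colon L(E)\to B$ be a homomorphism to a
finitely generated algebra. Then there is a surjective homomorphism
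$L(E)[a^{-1}]\to B$ whose restriction to $L(E)$ induces $K_0(f)$.

Consequently, every isomorphism
$(K_0(L(E)),[1])\cong(K_0(L(F)),[1])$ is induced by an embedding
$g\colon L(E)\to L(F)$ such that, for some $a\in L(E)$, the element
$g(a)$ is invertible and $L(F)$ is generated by $g(L(E))$ and
$g(a)^{-1}$. In particular, $g$ is a ring epimorphism.
\end{corollary}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}. Since $\gamma$ is
a model of $L(E)$, each $v\in X$ gives a projective $L(E)$-module, and
hence, by way of $f$, a projective $B$-module $B_v$. The algebra
$A=\End_B(\bigoplus_vB_v)$ is an $X$-algebra, with
$\End_A(P_\mu)\cong B$ and $P_{\gamma(v)}\cong P_v$ for all $v$. Any
homomorphism of $X$-algebras $h\colon R\to A$ gives a map
$L(E)[a^{-1}]=\End_R(P_\mu)\to B$ whose restriction induces $K_0(f)$,
and such an $h$ exists by Proposition \ref{point}.

Fix $v\in X$, and let $\psi_v^*\colon P_v\to P_{\gamma(v)-v}$ be the
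second component of $(t_v,\psi_v)^{-1}$, so that $\psi_v^*\psi_v=1$.
Let $r\colon P_{\delta(v)}\to P_{\gamma(v)-v}$ be any map over $A$.
Replacing $h(z_v)$ by $h(z_v)+h(\psi_v)r$ does not affect the
conditions of Definition \ref{newring}. It leaves $h$ unchanged on the
image of $L(\gamma)$, and it adds $r$ to $h(\psi_v^*z_v)$. Thus
$h(\psi_v^*z_v)$ can be prescribed at will.

Let $b_1,\dots,b_n$ generate $B$. Since $L(\gamma)$ is purely infinite
simple, and $\delta(v)$ and $\gamma(v)-v$ are nonzero, there are a
split monomorphism $i\colon P_\mu\to P_{\delta(v)}$ and a split
epimorphism $p\colon P_{\gamma(v)-v}\to P_\mu^n$ over $L(\gamma)$. The
$n$ components of $p\psi_v^*z_vi$ belong to $\End_R(P_\mu)$, and by the
previous paragraph we can choose $h$ so that their images are
$b_1,\dots,b_n$. This proves the first assertion.

For the second, apply Theorem \ref{main} to the given isomorphism.
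Proposition \ref{point} yields a homomorphism of $X$-algebras
$R\to L(\gamma+\delta')$, and hence a map
$f\colon L(E)\to\End_R(P_\mu)\to L(F)$ inducing that isomorphism. Now
apply the first assertion with $B=L(F)$.
\end{proof}

For example, $L_{2-}$ is generated by a copy of $L_2$ and the inverse
of one element of that copy, and so is $L_2\otimes_kC$ for every
nonzero finitely generated algebra $C$.

\end{document}
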